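\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Embedded spectrum of polynomially sparse potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$ and $\gamma\in(0,1)$. Call a bounded potential on $\R^d$ $\gamma$-sparse if it is supported on balls of a fixed radius, boundedly many of which lie within distance $|x|^\gamma$ of any point $x$. For sufficiently sparse potentials, the absolutely continuous spectrum of $-\Delta+V$ is known to cover the positive half-line.

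We study whether singular spectrum can be embedded in it. We show that the positive spectrum is purely absolutely continuous for every real $\gamma$-sparse potential if $\gamma>3/4$ and $d=2$, or $\gamma>2/3$ and $d\ge3$. No decay, smallness or randomness is assumed. It follows that sparse Bernoulli potentials have a sharp spectral transition at zero. In the other direction, for every $\gamma<1/(2d+4)$ we construct a real $\gamma$-sparse potential with a positive eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge2$ and $\gamma\in(0,1)$, we say that $V\in L^\infty(\R^d)$ is \emph{$\gamma$-sparse} if there are constants $\rho,K\ge1$ and \emph{centres} $x_1,x_2,\dots\in\R^d$ such that $V$ vanishes outside $\Omega\coloneqq\bigcup_iB(x_i,\rho)$ and
\begin{equation}\label{eq:sparse}
\#\{i: x_i\in B(x,\jap{x}^\gamma)\}\le K\quad\text{for all }x\in\R^d.
\end{equation}
Here $\jap{x}=(1+|x|^2)^{1/2}$. This class shrinks as $\gamma$ grows. It is preserved by dilations and by bounded, compactly supported perturbations. We write $H_0=-\Delta$ and $H=-\Delta+V$.

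On the line, Pearson~\cite{Pea} discovered that widely separated bumps can make the whole positive spectrum singular (see also~\cite{KLS}). In higher dimensions the wave scattered by a bump decays, and the absolutely continuous spectrum survives. Results of this kind are due to Molchanov and Vainberg~\cite{MV} on the lattice and to Hundertmark and Kirsch~\cite{HK} in the continuum. Molchanov, Safronov and Vainberg~\cite{MSV} constructed wave operators on $\Z^d$ under the condition
\begin{equation}\label{eq:MSV}
\sum_{n\ne0}|V(n)|\,|n|^{-(d-1)/2}<\infty.
\end{equation}
Completeness was studied by Jak\v si\'c and Poulin~\cite{JP} on the lattice and by Shen~\cite{Shen} in the continuum. However, even complete wave operators are compatible with embedded singular spectrum. This leaves the following question.

\begin{question}\label{q}
Can a polynomially sparse potential in dimension $d\ge2$ produce positive eigenvalues, or singular continuous spectrum at positive energies?
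\end{question}

The standard theorems on the absence of positive eigenvalues~\cite{Kato,IJ,KT} require $V$ to decay, pointwise or in an integral sense. The closest earlier work is~\cite{Shen}, which states a uniform resolvent bound when the $n$th centre is at distance at least $cn^{s}$ from all the others, with $s>2/(d-1)$. The argument there first deletes finitely many bumps~\cite[Remark~2.2]{Shen}. This does not affect the existence or completeness of wave operators, but it can change the singular spectrum. For sparse point interactions in $\R^3$, purely absolutely continuous positive spectrum was obtained by Malamud and Schm\"udgen~\cite{MS}. A point source radiates equally in all directions, whereas an extended one need not radiate at all, and this is the main difficulty in our setting.

We show that the answer to Question~\ref{q} depends on the exponent. Put
\[
\gamma_2\coloneqq\tfrac34,\qquad \gamma_d\coloneqq\tfrac23\quad\text{for }d\ge3.
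\]

\begin{theorem}\label{thm:upper}
Let $d\ge2$ and $\gamma>\gamma_d$, and let $V$ be real and $\gamma$-sparse. Then the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous. Moreover, the wave operators $\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, and their range is that of $\mathbf 1_{(0,\infty)}(H)$.
\end{theorem}

The main new ingredient is a Rellich-type theorem for infinitely many scatterers (Proposition~\ref{prop:rellich}). The Fourier transform of $Vu$ vanishes on a sphere whenever $u$ is a rapidly decreasing eigenfunction. We single out one distant group of bumps and show that, in the limit, its own contribution vanishes on that sphere. If $u$ decays slowly, we isolate the group with a narrow beam that misses the other bumps. If $u$ decays quickly, we isolate it with a family of Carleman weights.

Since Theorem~\ref{thm:upper} is deterministic, it applies to random models that have no continuous parameter to average over.

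\begin{corollary}\label{cor}
Let $v$ be real, bounded and compactly supported. Let $V=\sum_{n\in\Z^d}\xi_nv(\cdot-n)$, where the $\xi_n\in\{0,1\}$ are independent and $\mathbb P(\xi_n=1)\le C\jap{n}^{-\alpha}$ with $\alpha>d\gamma_d$. Then almost surely $H$ is purely absolutely continuous on $(0,\infty)$ and pure point on $(-\infty,0]$.
\end{corollary}

In dimensions two and three the hypothesis reads $\alpha>(d+1)/2$, which is the full range corresponding to \eqref{eq:MSV}. Our second theorem shows that a lower bound on $\gamma$ is necessary.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $0<\gamma<1/(2d+4)$. Then there is a real $\gamma$-sparse potential $V$ such that $1$ is an eigenvalue of $H$.
\end{theorem}

We do not determine the critical exponent between these two ranges. Section~\ref{sec:upper} contains the proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor}, and Section~\ref{sec:lower} contains the construction for Theorem~\ref{thm:lower}. The remaining gap is discussed in Section~\ref{sec:end}.

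\section{Upper bound}\label{sec:upper}

We first collect some facts about the Helmholtz equation. We then state Proposition~\ref{prop:rellich} and deduce Theorem~\ref{thm:upper} and Corollary~\ref{cor} from it. Its proof takes up the rest of the section.

Write $P=-\Delta-1$, $M=\|V\|_\infty$ and $\widehat f(\zeta)=\int f(y)e^{-i\zeta\cdot y}\,dy$. Unlabelled norms are $L^2$ norms. Let $\Sp$ be the unit sphere, and let $\Sigma=\{\zeta\in\mathbb C^d:\zeta\cdot\zeta=1\}$. This is a connected complex manifold, and a holomorphic function on $\Sigma$ that vanishes on $\Sp$ is zero. Given $f\in L^2(\Omega)$, we write $f=\sum f_i$, where $f_i$ is the restriction of $f$ to $B(x_i,\rho)\setminus\bigcup_{l<i}B(x_l,\rho)$.

Let $Z=\{E+it:E\in I,\ 0\le t\le1\}$, where $I\subset(0,\infty)$ is a compact interval. For $z\in Z$, let $G_z$ be the kernel of $(H_0-z-i0)^{-1}$. It is jointly continuous in $z$ and $x\ne0$, and
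\begin{equation}\label{eq:G}
|G_z(x)|\le C|x|^{-(d-1)/2}\quad\text{for }|x|\ge1.
\end{equation}
On $L^2$ of any ball, convolution with $G_z$ is compact and norm continuous in $z$. We put $G=G_1$. For $|x|\ge1$ we have $G(x)=e^{i|x|}g(|x|)$, where $g$ is a classical symbol of order $-(d-1)/2$.

We shall use the following two standard facts repeatedly.
\begin{itemize}
\item[(F1)] If $f\in L^2$ has compact support and $\widehat f=0$ on $\Sp$, then $f=Pw$ for a compactly supported $w\in H^2$, namely $w=G*f$ (see \cite[Theorem~7.3.2]{Hor}).
\item[(F2)] If $w\in H^2$ has compact support and $|Pw|\le M|w|$, then $w=0$, by unique continuation.
\end{itemize}

For a bounded function $m$ on $\Sp$, define
\[
b_m(x)=\int_\Sp m(\omega)e^{ix\cdot\omega}\,d\omega,\qquad G^m=G-ic_db_m,\qquad c_d=\pi(2\pi)^{-d}.
\]
Then $G-\overline G=ic_db_1$. We say that $m$ has \emph{scale} $\vt\in(0,1]$ if $\|m\|_{C^k}\le C_k\vt^{-k}$ for all $k$. Part (c) of the next lemma says that $G^m$ is a fundamental solution which is negligible in a prescribed cone. It is a smoothed form of the directional Green's functions of Faddeev~\cite{Fad}.

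\begin{lemma}\label{lem:osc}
Let $m$ have scale $\vt$, let $\vt/10\le\psi\le1$, and let $|x|\ge1$. Put $\omega_x=x/|x|$.
\begin{itemize}
\item[(a)] If $m=0$ within distance $\psi$ of $\pm\omega_x$, then $|b_m(x)|\le C_N|\supp m|\,(|x|\psi\vt)^{-N}$ for all $N$.
\item[(b)] If $|x|\ge\vt^{-2}$, then $|b_m(x)|\le C|x|^{-(d-1)/2}$.
\item[(c)] If $m=1$ within distance $\psi$ of $\omega_x$ and $m=0$ within distance $\psi$ of $-\omega_x$, then $|G^m(x)|\le C_N(|x|\psi\vt)^{-N}$ for all $N$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the phase has gradient at least $c|x|\psi$ on $\supp m$, and we integrate by parts $N$ times.

For (b), split $m$ smoothly into pieces at distance about $2^k|x|^{-1/2}$ from $\pm\omega_x$, together with two caps of radius $|x|^{-1/2}$. Every piece has scale $|x|^{-1/2}$. By (a), the $k$th piece contributes $O(2^{k(d-1-N)}|x|^{-(d-1)/2})$, and the caps contribute $O(|x|^{-(d-1)/2})$.

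For (c), let $m_*$ be a fixed smooth function of $\omega\cdot\omega_x$, equal to $1$ on $[\frac12,1]$ and to $0$ on $[-1,-\frac12]$. By stationary phase,
\[
ic_db_{m_*}(x)=e^{i|x|}g_+(|x|),\qquad ic_db_{1-m_*}(x)=e^{-i|x|}g_-(|x|),
\]
where $g_\pm$ have asymptotic expansions in powers of $|x|$. The identity $G-\overline G=ic_db_1$ becomes $e^{i|x|}(g-g_+)=e^{-i|x|}(\overline g+g_-)$, which forces the expansion of $g-g_+$ to vanish. Hence $G^{m_*}(x)=O(|x|^{-N})$ for all $N$. Now apply (a) to $m-m_*$.
\end{proof}

\begin{lemma}\label{lem:cluster}
There is $c_*=c_*(d,K,\rho,M,Z)>0$ with the following property. If $U$ is a union of at most $K$ balls of radius $\rho$, and $W$ is real with $|W|\le M\mathbf 1_U$, then
\[
\|f+W(G_z*f)\|\ge c_*\|f\|\quad\text{for all }f\in L^2(U),\ z\in Z.
\]
\end{lemma}

\begin{proof}
Suppose that $\|f_n\|=1$ and $f_n+W_n(G_{z_n}*f_n)\to0$. Along a subsequence, the balls form groups of bounded diameter whose mutual distances tend to infinity. By \eqref{eq:G}, the interaction between different groups tends to zero. After keeping one group, translating and renormalising, we may assume that all supports lie in a fixed ball.

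Pass to a subsequence with $z_n\to z$, $f_n\to f$ weakly, and $W_n\to W$ weak-$*$. Then $G_{z_n}*f_n\to w\coloneqq G_z*f$ in $L^2_{\rm loc}$. Thus $f=-Ww$, and $w\ne0$ because $\|f_n\|=1$. In particular, $\langle f,G_z*f\rangle$ is real. If $\im z>0$, this forces $f=0$. If $z$ is real, we rescale to $z=1$, and then it forces $\widehat f=0$ on $\Sp$, so that (F1) and (F2) apply. Either way $w=0$, a contradiction.
\end{proof}

Call $u$ \emph{rapidly decreasing} if $\jap{x}^Nu\in H^2$ for every $N$.

\begin{proposition}\label{prop:rellich}
Let $\gamma>\gamma_d$ and let $V$ be $\gamma$-sparse. If $u$ is rapidly decreasing and $Pu+Vu=0$, then $u=0$.
\end{proposition}

In deducing the theorem, we split the free resolvent into diagonal and off-diagonal parts, as in~\cite{Shen}. We then follow the outline of Agmon's method~\cite{Agm}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Join $x_i$ to $x_l$ if $|x_i-x_l|\le2\rho+1+\min(|x_i|,|x_l|)^{1/2}$, and call the connected components \emph{clusters}. Since $\gamma>1/2$, a cluster containing a sufficiently distant centre has at most $K$ elements. After increasing $K$, this holds for every cluster. Write $l\not\sim i$ if $x_l$ and $x_i$ lie in different clusters. We claim that
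\begin{equation}\label{eq:row}
\sum_{l\not\sim i}|x_i-x_l|^{-(d-1)/2}\le C\jap{x_i}^{-\nu},\qquad \nu\coloneqq\min\Big(\frac14,\ d\gamma-\frac{d+1}2\Big)>0.
\end{equation}
Indeed, let $r=\jap{x_i}$. There are $O(T^{d(1-\gamma)})$ centres in $B(0,T)$, which takes care of $|x_l|\notin[r/2,2r]$. Among the remaining centres, at most $K$ are within distance $r^\gamma$ of $x_i$, and these contribute $O(r^{-1/4})$. For $s\ge r^\gamma$, at most $C(s/r^\gamma)^d$ of them are within distance $s$. Summing over dyadic $s\le3r$ proves \eqref{eq:row}.

Let $A(z)$ be convolution with $G_z$, acting on $L^2(\Omega)$. Write $A=A_0+A_1$, where $A_0$ is the block diagonal part with respect to the clusters. By \eqref{eq:G}, \eqref{eq:row} and Schur's test, $A_1(z)$ is the limit of its truncations to bounded sets, in norm and uniformly on $Z$. Hence it is compact and norm continuous. The blocks of $A_0$ are uniformly bounded and equicontinuous in $z$, because the part of a block joining two distant balls is uniformly small. By Lemma~\ref{lem:cluster}, $1+VA_0(z)$ is invertible. Therefore $1+VA(z)$ is a norm continuous family of Fredholm operators of index zero.

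We show that these operators are injective. Let $f=-VA(z)f$, so that $\langle f,A(z)f\rangle$ is real. If $\im z>0$, then $f=0$. Otherwise we rescale to $z=1$. The truncations $f^T=f\mathbf 1_{B(0,T)}$ satisfy
\begin{equation}\label{eq:flux}
c_d\int_\Sp|\widehat{f^T}|^2\,d\omega=2\im\langle f^T,A(1)f^T\rangle\to0\quad\text{as }T\to\infty.
\end{equation}
Hence $b_m*f=0$ for every smooth $m$, the convolution being absolutely convergent by \eqref{eq:row}. It follows that $f=-V(G^m*f)$.

Fix a small $\theta>0$. Given a centre with $r=|x_i|$ large, let $U$ be the union of the balls in its cluster. Take $0\le m\le1$ of scale $\theta$, equal to $1$ within distance $2\theta$ of $x_i/r$ and supported within distance $3\theta$. If $\theta$ is small enough, independently of $i$, then $g\mapsto c_dV(b_m*g)$ has norm at most $c_*/2$ on $L^2(U)$. Lemma~\ref{lem:cluster} then gives
\[
\|f\|_{L^2(U)}\le C\|G^m*(f\mathbf 1_{\Omega\setminus U})\|_{L^2(U)}.
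\]
For the centres with $|x_l|\le\theta r/4$ we use Lemma~\ref{lem:osc}(c), and for the others we use Lemma~\ref{lem:osc}(b) and \eqref{eq:row}. This yields
\[
\|f_i\|\le Cr^{-\nu}\sup_{|x_l|>\theta r/4}\|f_l\|+C_Nr^{-N}.
\]
By induction, $\|f_i\|=O(|x_i|^{-N})$ for every $N$. Thus all derivatives of $\widehat f$ are in $L^2$, and $\widehat f=0$ on $\Sp$ by \eqref{eq:flux}. Consequently $u=G*f$, whose Fourier transform is $\widehat f/(|\xi|^2-1)$, is rapidly decreasing. Since $Pu=f=-Vu$, Proposition~\ref{prop:rellich} gives $f=0$.

It follows that
\[
\mathbf 1_\Omega(H-z)^{-1}\mathbf 1_\Omega=A(z)(1+VA(z))^{-1}
\]
is bounded uniformly for nonreal $z\in Z$. By adding finitely many centres, we can make $\Omega$ contain any given ball. Hence $H$ has no singular spectrum in $(0,\infty)$ \cite[Theorem~XIII.19]{RS}. The same bounds show that $\mathbf 1_\Omega$ is both $H$-smooth and $H_0$-smooth on $I$. The assertion about wave operators now follows from the theory of locally smooth perturbations \cite[Theorems~XIII.30 and~XIII.31]{RS}.
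\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $\gamma\in(\gamma_d,1)$ with $d\gamma<\alpha$. The probability that $B(n,2\jap n^\gamma)$ contains $K$ occupied sites is $O(\jap n^{K(d\gamma-\alpha)})$, which is summable for large $K$. By the Borel--Cantelli lemma, $V$ is almost surely $\gamma$-sparse, and Theorem~\ref{thm:upper} applies.

The statement about negative energies is an instance of a principle of Klaus (see~\cite{HK}), and we include the short argument. Let $\mathcal E$ be the countable set of negative eigenvalues arising from finite sums of lattice translates of $v$. For $E<0$ outside $\mathcal E$, the compactness argument of Lemma~\ref{lem:cluster} shows that $1+VA_0(E)$ is invertible. Hence $1+VA(E)$ is Fredholm, and so is $H-E=(1+V(H_0-E)^{-1})(H_0-E)$. The negative spectrum is therefore countable.
\end{proof}

We turn to Proposition~\ref{prop:rellich}. H\"ormander's inequality \cite[Proposition~14.7.1]{Hor} states that $2s\int|x|^s|u|^2\le\int|x|^{s+2}|Pu|^2$ for $s>0$ and $u\in C_c^\infty(\R^d\setminus\{0\})$. By translation and approximation, every rapidly decreasing $u$ satisfies
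\begin{equation}\label{eq:carleman}
\big\||x-x_0|^{s-1}u\big\|\le\big\||x-x_0|^{s}Pu\big\|\quad\text{for all }s\ge3,\ x_0\in\R^d.
\end{equation}
We also need an estimate with linear weights. Write $y=(y_1,y')$ and $P_\eta=e^{\eta y_1}Pe^{-\eta y_1}$.

\begin{lemma}\label{lem:linear}
Let $\eta\ge0$ and let $v\in H^2$ have compact support. Then, with $Q$ ranging over the unit lattice cubes,
\[
\sup_Q\|v\|_{L^2(Q)}\le\frac{C}{1+\eta}\sum_Q\|P_\eta v\|_{L^2(Q)}.
\]
\end{lemma}

\begin{proof}
Let $g=P_\eta v$, and denote the Fourier transform in $y'$ by a tilde. With $\mu^2=|\xi'|^2-1$ and $\re\mu\ge0$, we have
\[
(\partial_1-\eta-\mu)(\partial_1-\eta+\mu)\tilde v=-\tilde g.
\]
For a compactly supported function $w$ on $\R$ and $a\in\mathbb C$, integrating from the appropriate end gives $\|w\|_\infty\le\|w'-aw\|_1$ and $|\re a|\,\|w\|_\infty\le\|w'-aw\|_\infty$. The first inequality bounds both functions $(\partial_1-\eta\pm\mu)\tilde v$ by $\int|\tilde g|\,dy_1$. Subtracting them, or using the second inequality, we obtain
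\[
\max(\eta,|\mu|)\sup_{y_1}|\tilde v(y_1,\xi')|\le\int|\tilde g(y_1,\xi')|\,dy_1.
\]
Where $\max(\eta,|\mu|)\ge1$, we conclude by Plancherel's theorem and Minkowski's inequality. The remaining frequencies occur only if $\eta<1$. They contribute at most $C\|g\|_1$ to $\|v\|_\infty$, because $1/|\mu|$ is locally integrable.
\end{proof}

The next lemma separates a bounded number of sources. It removes them one at a time by differentiation, a device familiar from Nazarov's work on Tur\'an's lemma~\cite{Naz}. Let $\mathcal D$ be the algebra generated by multiplication by the coordinates $\zeta_a$ and by the rotation fields $\zeta_a\partial_b-\zeta_b\partial_a$. These fields span the tangent space of $\Sigma$ at every point.

\begin{lemma}\label{lem:sep}
Let $(\eta_n)$ be a bounded real sequence. Let $\varphi_n$ be supported in $K$ balls of radius $\rho$, with $\|e^{\eta_ny_1}\varphi_n\|\le C$, and suppose that $\varphi_n\to\varphi$ weakly in $L^2_{\rm loc}$. Let $\mu_n$ be probability measures on $\Sigma\cap\{\im\zeta=\eta_ne_1\}$ whose supports have diameters tending to zero. If
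\[
\int L\widehat{\varphi_n}\,d\mu_n\to0\quad\text{for every }L\in\mathcal D,
\]
then $\varphi=Pw$ for some compactly supported $w\in H^2$.
\end{lemma}

\begin{proof}
We pass to subsequences freely and suppress the index $n$. The supports of the measures converge to a point $\zeta_0\in\Sigma$. Some of the balls stay bounded. The others have centres $z_1,\dots,z_k$ tending to infinity, and we may assume that $|z_1|\le\dots\le|z_k|$ and $z_l/|z_l|\to\omega_l$. Thus $\varphi$ has compact support, and
\[
\widehat{\varphi_n}=g_0+\sum_{l=1}^ke^{-i\zeta\cdot z_l-\eta e_1\cdot z_l}g_l.
\]
Here the $g_l$ are entire and locally uniformly bounded, $g_0\to\widehat\varphi$ locally uniformly, and the exponentials have modulus one on the support of $\mu_n$.

Choose a real antisymmetric matrix $A$ with $A\omega_l\ne0$ for all $l$, and put
\[
D_j=|z_j|^{-1}(A\zeta\cdot\partial_\zeta+iA\zeta\cdot z_j),\qquad D=D_1^{2}D_2^{4}\cdots D_k^{2^k}.
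\]
Then $D$ stays bounded in a fixed finite-dimensional subspace of $\mathcal D$, so $\int LD\widehat{\varphi_n}\,d\mu_n\to0$ for each $L\in\mathcal D$.

Conjugating $D_j$ by the $l$th exponential replaces $A\zeta\cdot z_j$ with $A\zeta\cdot(z_j-z_l)$. The resulting operator has coefficients of size $O(1)$ if $j>l$, of size $O(|z_l|^{-1})$ if $j=l$, and of size $O(|z_l|)$ if $j<l$. Since $\sum_{j<l}2^j<2^l$, the $l$th term contributes $o(1)$. On the other hand,
\[
Dg_0\to q\widehat\varphi,\qquad\text{where } q(\zeta)=\prod_l(iA\zeta\cdot\omega_l)^{2^l}.
\]
Hence $L(q\widehat\varphi)(\zeta_0)=0$ for all $L$, and $q\widehat\varphi$ vanishes identically on $\Sigma$. As $q$ does not, $\widehat\varphi$ does, and (F1) applies.
\end{proof}

We now treat slowly and quickly decaying solutions in turn. In both cases we work near the maximum of a weighted norm, in the spirit of Wolff's approach to unique continuation~\cite{Wol}. In the next two lemmas, $u$ is as in Proposition~\ref{prop:rellich}, and we assume that $f\coloneqq Pu=-Vu$ does not have compact support. Since $\gamma>2/3$, we can fix exponents with
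\[
2-2\gamma<\sigma<\beta<\tfrac23.
\]
The notation $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$, along the sequence under consideration.

Put $r_i=|x_i|+\rho$. For $\tau>0$, choose $j$ maximising $r_j^\tau\|f_j\|$, and let $R(\tau)=|x_j|$. Infinitely many $f_i$ are nonzero, so $R(\tau)\to\infty$ as $\tau\to\infty$.

\begin{lemma}\label{lem:slow}
We have $\tau>R(\tau)^\beta$ for all large $\tau$.
\end{lemma}

\begin{proof}
Suppose that $\tau\le R^\beta$ along a sequence $\tau\to\infty$, where $R=R(\tau)$. Rotate so that $x_j=Re_1$, and use the coordinates $y=x-x_j$ and $z_i=x_i-x_j$. Normalise $u$ so that $\|f_j\|=1$. Then
\begin{equation}\label{eq:env}
\|f_i\|\le2(R/r_i)^\tau\quad\text{for all }i.
\end{equation}
Put $\vt=\tau^{-1/2}$. Note that $\vt\to0$, while $R\vt^3\ge R^{1-3\beta/2}$, which is a positive power of $R$.

By \eqref{eq:env} and \eqref{eq:carleman} with $s=\tau-d$, we have $\|(|x|/R)^{\tau-d-1}u\|\le CR^{d+1}$. Let $\chi$ be a radial cutoff which vanishes for $|x|\le R(1-2\vt^2)$ and equals $1$ for $|x|\ge R(1-\vt^2)$. Then
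\begin{equation}\label{eq:cut}
P(\chi u)=\chi f+h,
\end{equation}
where $\|h\|_1\le R^C$ by interior elliptic estimates. On $\supp h$ we have $2Ry_1+|y|^2\le-R^2\vt^2$. Thus $\supp h$ lies in the part $y_1<0$ of the region
\[
\mathcal T\coloneqq\{y:|y_1|\ge\max(\vt|y|,R\vt^2/2)\}.
\]

If $\chi f_i\ne0$, then $|x_i|\ge R/2$ and $\|\chi f_i\|\le C\min(1,(R/r_i)^\tau)$. Any ball of radius $R^\gamma$ contains $O(1)$ such centres. Call such a centre \emph{near} if $|z_i|<R^\gamma$, and \emph{far} otherwise. Let $\varphi_\tau$ be the sum of $\chi f_i$ over the near centres. Along a subsequence, $\varphi_\tau\to\varphi$ weakly in $L^2_{\rm loc}$.

\smallskip\noindent\textit{Step 1: a beam that misses the far centres.}
Fix a small $\ve>0$, and put
\[
\ell=R^{1+\ve}\vt,\qquad \vt_1=(R\vt)^{-1/2},\qquad \psi_i=R^{2\ve}(R\vt)^{1/2}/|z_i|.
\]
We claim that some $\omega_0$ in the band $\{\omega\in\Sp:|\omega\cdot e_1|\le\vt/8\}$ has distance at least $\psi_i$ from $\pm z_i/|z_i|$, for every far centre with $|z_i|\le\ell$.

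Suppose that $s\le|z_i|<2s$ and that one of the two excluded caps meets the band. Then $|z_i\cdot e_1|\le s\vt+R^\gamma$. There are $O((s/R^\gamma)^{d-1}(1+s\vt/R^\gamma))$ such centres, and each excludes a set of measure $O(\psi_i^{d-1})$. The band has measure at least $c\vt$. Summing over dyadic $s\in[R^\gamma,\ell]$, we find that the excluded proportion is at most
\[
CR^{3d\ve}\Big(R^{(d-1)(1/2-\gamma)}\vt^{(d-3)/2}+R^{(d+1)/2-d\gamma}\Big)
\le CR^{3d\ve}\big(R^{2/3-\gamma}+R^{-\nu}\big),
\]
where we used $\vt\ge R^{-1/3}$. This tends to zero if $\ve$ is small, which proves the claim.

\smallskip\noindent\textit{Step 2: the near centres do not radiate.}
Let $m$ have scale $\vt_1$ and be supported within distance $\vt_1=o(\vt)$ of $\omega_0$. By \eqref{eq:cut}, the Fourier transform of $\chi f+h$ vanishes on $\Sp$, so
\begin{equation}\label{eq:beam}
\int_\Sp m\,\widehat{\varphi_\tau}\,d\omega=-\int\Big(h+\sum_{\rm far}\chi f_i\Big)(y)\,b_m(-y)\,dy.
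\end{equation}
We show that the right-hand side is $O(R^{-\infty})$, by considering three kinds of contribution.

First, if $y$ is within bounded distance of $\mathcal T$, then Lemma~\ref{lem:osc}(a) applies with $\psi=|y_1|/(2|y|)$. Here $|y|\psi\vt_1\ge c(R\vt^3)^{1/2}$, so $b_m(-y)=O(R^{-\infty})$. This deals with $h$ and with the centres in $\mathcal T$.

Second, for a far centre with $|z_i|\le\ell$ we have $\psi_i\ge R^\ve\vt_1$ and $|z_i|\psi_i\vt_1=R^{2\ve}$. The same lemma applies on its ball with $\psi=\psi_i/2$.

Third, every remaining centre satisfies $|z_i|>\ell$ and $|z_i\cdot e_1|<\vt|z_i|$. Hence $|x_i|^2\ge R^2+|z_i|^2/2$. By \eqref{eq:env}, these centres contribute at most
\[
C\sum_{|z_i|>\ell}\Big(1+\frac{|z_i|^2}{2R^2}\Big)^{-\tau/2}\le CR^d\Big(1+\frac{R^{2\ve}}{2\tau}\Big)^{-\tau/4}=O(R^{-\infty}).
\]
The last step holds because $(1+a/\tau)^{-\tau}$ is decreasing in $\tau$, and $\tau\to\infty$.

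Now let $\mu_\tau$ be the probability measure whose density is proportional to a standard nonnegative bump of radius $\vt_1$ at $\omega_0$. Applying the transpose of any $L\in\mathcal D$ to this density gives $O(R^C)$ times a function $m$ as above. Hence $\int L\widehat{\varphi_\tau}\,d\mu_\tau\to0$. By Lemma~\ref{lem:sep} with $\eta_n=0$, we have $\varphi=Pw$ with $w$ compactly supported.

\smallskip\noindent\textit{Step 3: no wave is incident on the near centres.}
Let $0\le m\le1$ have scale $\vt$, with $m=1$ for $\omega\cdot e_1\ge\vt/4$ and $m=0$ for $\omega\cdot e_1\le-\vt/4$. By \eqref{eq:cut}, we have $\chi u=G^m*(\chi f+h)$. We evaluate this on a fixed ball about $y=0$.

The contribution of $h$ is $O(R^{-\infty})$. Indeed, for $y\in\supp h$, Lemma~\ref{lem:osc}(c) applies with $\psi=|y_1|/(2|y|)$, and $|y|\psi\vt\ge R\vt^3/4$. Since $R^\gamma\vt^2\to\infty$, Lemma~\ref{lem:osc}(b) bounds the contribution of the far centres by
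\[
C\sum_{s\ge R^\gamma\text{ dyadic}}(s/R^\gamma)^ds^{-(d-1)/2}\min\big(1,(3R/s)^\tau\big)=O(R^{-\nu}).
\]
Finally, $b_m\to b_{m_0}$ uniformly, where $m_0$ is the indicator function of a hemisphere. Both $G$ and $b_{m_0}$ vanish at infinity, so the near centres with $|z_i|\to\infty$ contribute $o(1)$.

Altogether $u\to G^{m_0}*\varphi=w$ in $L^2_{\rm loc}$. Passing to the limit in $Pu=-Vu$ gives $|Pw|\le M|w|$, and so $w=0$ by (F2). This contradicts $1=\|f_j\|\le M\|u\|_{L^2(|y|\le\rho)}$.
\end{proof}

\begin{lemma}\label{lem:fast}
There is $t>0$ such that $e^{t|x|^\sigma}f\notin L^2$.
\end{lemma}

\begin{proof}
Suppose not. For each $t\ge1$, choose $j$ maximising $\|e^{t|x|^\sigma}f_j\|$. As $t\to\infty$ we have $R\coloneqq|x_j|\to\infty$. Again rotate so that $x_j=Re_1$, and put
\[
y=x-x_j,\qquad\tau=t\sigma R^\sigma,\qquad\eta=\tau/R,\qquad\Phi(z)=\sigma^{-1}(|e_1+z|^\sigma-1).
\]
Normalise $u$ so that
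\begin{equation}\label{eq:env2}
\|e^{\tau\Phi(y/R)}f_i\|\le1\quad\text{for all $i$, with equality for }i=j.
\end{equation}

\smallskip\noindent\textit{Step 1: Carleman weights that touch $\Phi$ from below.}
Fix $\Lambda\in(1,\frac1{1-\sigma})$ so close to $1$ that $\Lambda\log(1-1/\Lambda)<-1/\sigma$. For vectors $a$ near $e_1$, let
\[
\phi_a(z)=\Lambda|a|\log\Big|\frac a{|a|}+\frac z\Lambda\Big|.
\]
Then $\phi_a(0)=0$ and $\nabla\phi_a(0)=a$. We claim that there is $c_0\in(0,1)$ such that, whenever $|a-e_1|\le c_0$,
\begin{equation}\label{eq:weights}
\phi_a(z)\le\Phi(z)+|a-e_1|\min(|z|,1)-c_0\min(|z|^2,|z|^\sigma)\quad\text{for all }z.
\end{equation}
At the origin, $\Phi$ has gradient $e_1$ and Hessian $\operatorname{diag}(\sigma-1,1,\dots,1)$. This strictly exceeds the Hessian $\Lambda^{-1}\operatorname{diag}(-1,1,\dots,1)$ of $\phi_{e_1}$, which gives \eqref{eq:weights} for small $z$. For large $z$ it is clear. By compactness, it remains to check that $\phi_{e_1}(z)<\Phi(z)$ for $z\ne0$.

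With $r=|e_1+z|$, the triangle inequality gives
\[
\Phi(z)-\phi_{e_1}(z)\ge k(r)\coloneqq\frac{r^\sigma-1}\sigma-\Lambda\log\Big(1+\frac{r-1}\Lambda\Big),
\]
and the inequality is strict if $r=1$ and $z\ne0$. The derivative $k'$ has the sign of the convex function $1+(r-1)/\Lambda-r^{1-\sigma}$. That function is positive at $0$, and it vanishes with positive slope at $1$. So $k$ first increases, then decreases until $r=1$, and then increases. Since $k(0)>0=k(1)$, the claim follows.

\smallskip\noindent\textit{Step 2: localisation.}
Fix $\ve>0$ with $\sigma+2(\gamma-(K+1)\ve)>2$. By \eqref{eq:sparse} and the pigeonhole principle, there is $D\in[R^{\gamma-K\ve},R^\gamma]$ such that no centre satisfies $R^{-\ve}D\le|x_i-x_j|<D$. Put $\Theta=\tau D^2/R^2$. Then $\Theta$ exceeds a positive power of $R$, and $\eta=o(\Theta)$.

Let $|a-e_1|=\delta\coloneqq c_0D/(4R)$, and write $z=y/R$. Every point of $\supp f$ satisfies $|y|\le2R^{-\ve}D$ or $|y|\ge D/2$. In the first case, \eqref{eq:weights} gives $\tau(\phi_a-\Phi)\le R^{-\ve}\Theta$. In the second, it gives $\phi_a-\Phi\le-\frac12c_0\min(|z|^2,|z|^\sigma)$. Summing \eqref{eq:env2} over the centres, we get $\|e^{\tau\phi_a}f\|\le e^{o(\Theta)}$.

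The function $e^{\tau\phi_a}$ is a constant multiple of a power of the distance to a point. Thus \eqref{eq:carleman} yields
\[
\|e^{\tau\phi_a}u\|_{L^2(|y|\le R)}\le e^{o(\Theta)}.
\]
Let $\ell=c_1D$, where $c_1>0$ is small. Given $y_0$ with $\ell\le|y_0|\le2\ell$, take $a=e_1+\delta y_0/|y_0|$. Since $\phi_a(z)\ge a\cdot z-C|z|^2$ for small $z$, on $B(y_0,2)$ we have
\[
\tau\phi_a\ge\eta y_1+(c_0c_1/4-4Cc_1^2)\Theta-O(\eta)\ge\eta y_1+c\Theta.
\]
Together with interior elliptic estimates, this shows that $e^{\eta y_1}u$ and $e^{\eta y_1}\nabla u$ have norm at most $e^{-c\Theta/2}$ on the shell $\ell\le|y|\le2\ell$.

Let $\chi$ be a cutoff equal to $1$ on $B(0,\ell)$ and supported in $B(0,2\ell)$, and let $v=\chi e^{\eta y_1}u$. Then $P_\eta v=F+h$, where $F=-Vv$ is supported in at most $K$ balls and $\|h\|\le Ce^{-c\Theta/2}$. By the equality case of \eqref{eq:env2}, $\|F\|\ge e^{-O(\eta)}$. After renormalising, we therefore have
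\begin{equation}\label{eq:local}
P_\eta v=F+h,\qquad F=-Vv,\qquad\|F\|=1,\qquad\|h\|=O(R^{-\infty}),
\end{equation}
and all these functions are supported in $|y|\le R$.

\smallskip\noindent\textit{Step 3: passage to the limit.}
By Lemma~\ref{lem:linear} and \eqref{eq:local}, $\sup_Q\|v\|_{L^2(Q)}\le C/(1+\eta)$. Since $\|Vv\|=1$, the numbers $\eta$ are bounded, and we may assume that $\eta\to\eta_0$. Along a subsequence, the balls carrying $F$ form bounded groups around points $z_1,\dots,z_k$ whose mutual distances tend to infinity. We may also assume that each $F(\cdot+z_l)$ converges weakly in $L^2_{\rm loc}$.

Consider the function $e^{-\eta y_1}F(\cdot+z_l)$. By \eqref{eq:local}, its Fourier transform agrees on $\Sigma$ with that of $-e^{-\eta y_1}h(\cdot+z_l)$. Every derivative of the latter transform is $O(R^{-\infty})$ at the point $i\eta e_1+(1+\eta^2)^{1/2}e_2\in\Sigma$. We apply Lemma~\ref{lem:sep} with the unit mass at this point. It shows that the weak limit of $F(\cdot+z_l)$ is $P_{\eta_0}w_l$, for some compactly supported $w_l\in H^2$.

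For a test function $\kappa$, apply Lemma~\ref{lem:linear} to $\kappa*(v-\sum_lw_l(\cdot-z_l))$. Convolution with $\kappa$ turns the weak convergence of each group into strong convergence, so the right-hand side tends to zero. Hence $v(\cdot+z_l)\to w_l$ as distributions. By the equation, these functions are bounded in $H^2_{\rm loc}$, so the convergence also holds in $L^2_{\rm loc}$. In the limit, $e^{-\eta_0y_1}w_l$ satisfies the hypothesis of (F2). Thus every $w_l$ is zero, which contradicts $\|Vv\|=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rellich}]
If $f=Pu$ has compact support, then $u=0$ by (F1) and (F2). Otherwise, Lemma~\ref{lem:slow} shows that
\[
r_i^\tau\|f_i\|\le(R(\tau)+\rho)^\tau\|f\|\le(2\tau^{1/\beta})^\tau\|f\|
\]
for all $i$ and all large $\tau$. Taking $\tau=(r_i/6)^\beta$ gives $\|f_i\|\le C\exp(-cr_i^\beta)$. As $\beta>\sigma$, this contradicts Lemma~\ref{lem:fast}.
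\end{proof}

\section{Lower bound}\label{sec:lower}

As in the example of von Neumann and Wigner~\cite{vNW}, we start from a spherical wave with a decaying amplitude. It solves the Helmholtz equation up to a small source, which we then move onto a sparse set. Locally the source looks like a plane wave, and sampling it on a lattice shifts its frequency by the vectors of the dual lattice. If the shifted frequencies avoid a neighbourhood of $\Sp$, the sampling changes the solution very little.

Fix $\gamma<1/(2d+4)$ and put
\[
p=\frac{3d+1}2,\qquad \ve=\frac12-(d+2)\gamma,\qquad J=\Big\lceil\frac{p+4d}\ve\Big\rceil.
\]
Let $R_0$ be large. No constant in this section depends on $R_0$. Let $\mathcal A$ be the Banach space of functions $F=e^{i|x|}a$, where $a\in C^{2J+d+3}$ vanishes for $|x|<R_0$ and
\[
\|F\|_{\mathcal A}\coloneqq\max_{|\alpha|\le2J+d+3}\ \sup_x|x|^{p+|\alpha|/2}|\partial^\alpha a(x)|<\infty.
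\]

\begin{lemma}\label{lem:sample}
If $R_0$ is large enough, there is a set of centres satisfying \eqref{eq:sparse} with the following property. Every $F\in\mathcal A$ can be written as $F=f+Pw$, where $f$ is supported in the unit balls about the centres and
\begin{equation}\label{eq:small}
|\partial^\alpha f(x)|+|\partial^\alpha w(x)|\le C\|F\|_{\mathcal A}(R_0+|x|)^{-p+(2d+2)\gamma}\quad\text{for }|\alpha|\le3.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to construct a decomposition $F=f+Pw+TF$, linear in $F$, in which $f$ and $w$ are as stated and $\|TF\|_{\mathcal A}\le\frac12\|F\|_{\mathcal A}$. Applying it to $(1-T)^{-1}F$ then proves the lemma. Assume that $\|F\|_{\mathcal A}=1$.

Cover $\{|x|\ge R_0\}$ by balls $Q=B(r\omega,r^{1/2})$, with $r=r_Q\ge R_0$ and $\omega=\omega_Q\in\Sp$, whose doubles have bounded overlap. Take a partition of unity $(\chi_Q)$ adapted to this cover. Then
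\[
\chi_QF=e^{i\omega\cdot x}b,\qquad |\partial^\alpha b|\le Cr^{-p-|\alpha|/2}\quad\text{for }|\alpha|\le2J+d+3.
\]

We next choose a lattice for $Q$. Let $D=r^\gamma$. For nonzero $n\in\Z^d$ we have $|\omega+sn|^2-1=s|n|^2(s-s_n)$, where $s_n=-2\omega\cdot n/|n|^2$. Pick $s\in[1/D,2/D]$ at distance at least $cD^{-d-1}$ from each of the $O(D^d)$ numbers $s_n$ with $|n|\le3D$. Write $\xi_n=\omega+sn$ and $q_n=|\xi_n|^2-1$. Since $|\xi_n|\ge2$ for $|n|>3D$, we obtain
\begin{equation}\label{eq:avoid}
\frac{1+|\xi_n|}{|q_n|}\le CD^{d+2}\quad\text{for all }n\ne0.
\end{equation}
Put $\lambda=2\pi/s$. The centres are the points of the sets $\lambda\Z^d\cap Q$, as $Q$ varies. They satisfy \eqref{eq:sparse} by bounded overlap.

Fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\widehat\phi=1$ on $\Sp$. By Poisson summation,
\[
f_Q\coloneqq\lambda^d\sum_{z\in\lambda\Z^d}(\chi_QF)(z)\,\phi(\cdot-z)=\sum_{n\in\Z^d}\phi*(e^{i\xi_n\cdot x}b).
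\]
The term $n=0$ equals $\chi_QF-P(\Gamma*\chi_QF)$, where $\Gamma=G-G*\phi$. The function $\Gamma$ is integrable, and it is supported in the unit ball by the mean value property for the Helmholtz equation. For $n\ne0$, let $B_n=q_n^{-1}(2i\xi_n\cdot\nabla+\Delta)$. Then
\[
e^{i\xi_n\cdot x}b=P\Big(q_n^{-1}e^{i\xi_n\cdot x}\sum_{k=0}^{J-1}B_n^kb\Big)+e^{i\xi_n\cdot x}B_n^Jb.
\]
By \eqref{eq:avoid}, each application of $B_n$ gains a factor $O(r^{-\ve})$. Integration by parts gives
\[
\|\phi*(e^{i\xi\cdot x}b')\|_{C^3}\le C\jap\xi^{-d-1}\|b'\|_{C^{d+1}}
\]
for any function $b'$, and $\sum_n\jap{\xi_n}^{-d-1}\le CD^d$. Summing over $n$, we find that $\chi_QF=f_Q+Pw_Q+e_Q$, where all terms are supported in the double of $Q$ and
\[
\|f_Q\|_{C^3}+\|w_Q\|_{C^3}\le Cr^{-p+(2d+2)\gamma},\qquad\|e_Q\|_{C^3}\le Cr^{-2p-3d}.
\]

It remains to move the error $e_Q$ outwards, to a region where it looks like a spherical wave. Let $\theta_Q(x)=\theta(x/r^2)$, where $\theta$ is a fixed cutoff equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Then
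\[
e_Q=Pw_Q'+T_QF,\qquad w_Q'=\theta_Q\,(G*e_Q),\qquad T_QF=-[P,\theta_Q](G*e_Q).
\]
We have $\|w_Q'\|_{C^3}\le Cr^{-2p-2d}$, and $R_0+|x|\le3r^2$ on $\supp w'_Q$. The function $T_QF$ is supported in $r^2\le|x|\le2r^2$. There, for $|y|\le2r$, we have
\[
\partial_x^\alpha\big(e^{-i|x|}G(x-y)\big)=O(|x|^{-|\alpha|/2})\quad\text{for every }\alpha.
\]
Hence $\|T_QF\|_{\mathcal A}\le Cr^{-2d}$. Since $\sum_Qr_Q^{-2d}\le C/R_0$, the sums $f=\sum f_Q$, $w=\sum(w_Q+w_Q')$ and $T=\sum T_Q$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The function $b_1=\re(2G/(ic_d))$ is the regular radial solution of $Pu=0$, and $b_1^2+|\nabla b_1|^2\asymp\jap x^{1-d}$. Let $k$ be a smooth positive function with $k(t)=1$ for $t\le1$ and $k(t)=t^{-d}$ for $t\ge2$. Put
\[
u_0(x)=b_1(x)\,k(|x|/R_0),\qquad E(x)=\jap x^{-(d-1)/2}k(|x|/R_0).
\]
Then $E\in L^2$, and $u_0^2+|\nabla u_0|^2\asymp E^2$ when $R_0$ is large. Moreover, $Pu_0=\re F$, where $F=[P,k(|x|/R_0)](2G/(ic_d))$ satisfies $\|F\|_{\mathcal A}\le CR_0^d$.

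Write $F=f+Pw$ as in Lemma~\ref{lem:sample}, and let $u=u_0-\re w$, so that $Pu=\re f$. The right-hand side of \eqref{eq:small} is at most $CR_0^{(2d+2)\gamma-1}E(x)$, and the exponent here is negative. For large $R_0$ we therefore have $u^2+|\nabla u|^2\asymp E^2$, and the derivatives of $u$ up to order three are $O(E)$.

We cannot yet divide $Pu$ by $u$, because $u$ has zeros. To correct for this, put
\[
g=\frac{\re f}{2(u^2+|\nabla u|^2)},\qquad\tilde u=u+gu^2.
\]
For large $R_0$ we have $|gu|\le1/2$, and the derivatives of $g$ up to order two are $O(1/E)$. Since $\re f-2g|\nabla u|^2=2gu^2$, a direct computation gives $P\tilde u=uU$, where
\[
U=gu-2g\Delta u-4\nabla g\cdot\nabla u-u\Delta g.
\]
This function is real, bounded and supported in $\supp f$. Hence $V\coloneqq-U/(1+gu)$ is real and $\gamma$-sparse. The nonzero function $\tilde u\in H^2$ satisfies $(-\Delta+V)\tilde u=\tilde u$.
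\end{proof}

\section{Concluding remarks}\label{sec:end}

Let $\gamma_d^*$ be the infimum of those $\gamma$ for which every real $\gamma$-sparse potential has purely absolutely continuous positive spectrum. Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\[
\frac1{2d+4}\le\gamma_d^*\le\gamma_d.
\]
The value $1/d$ is a natural candidate. Above it, the bumps subtend a finite total solid angle, so almost every ray meets only finitely many of them.

\begin{problem}
Determine $\gamma_d^*$. Is it equal to $1/d$?
\end{problem}

Our proof uses two restrictions. The condition $\gamma>(d+1)/(2d)$ makes the interactions in \eqref{eq:row} absolutely summable and leaves room for a free beam. The condition $\gamma>2/3$ makes the ranges of Lemmas~\ref{lem:slow} and~\ref{lem:fast} overlap. The second is the stronger one only when $d\ge4$, and beams with complex frequency might remove it. Improving on the first would require cancellation between different bumps, which should be easier to exhibit when the centres are random.

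\begin{problem}
For which $\alpha\le d\gamma_d$ is the Bernoulli model of Corollary~\ref{cor} almost surely free of positive eigenvalues?
\end{problem}

\end{document}
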